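\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\Ko}{\operatorname{int}K}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Finite multiplicity for the eigenvalue problem of singular ergodic control without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the eigenvalue problem
$$
\max\left\{\lambda+F(D^2u)-f(x),H(Du)\right\}=0,\quad x\in\R^n
$$
for an arbitrary continuous, superlinear cost $f$. The nonlinearity $F$ is uniformly elliptic and positively homogeneous, but need not be convex or concave. In this generality eigenfunctions are not unique. We prove that they always form a finite dimensional family: they are determined by their values at $N$ points, and $N$ is bounded by a sharp constant times $\int(\lambda-f)_+^n\,dx$. We also prove that solutions of the associated evolution equation, with $\lambda t$ subtracted, always converge to an eigenfunction. For an open and dense set of costs, the eigenvalue is simple and the convergence is exponential. Finally, eigenfunctions inherit every connected group of rotational symmetries of the data, and the eigenvalue satisfies both the minmax and the maxmin formula.
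\end{abstract}

\section{Introduction}
We are concerned with the pairs $\lambda\in\R$, $u:\R^n\to\R$ for which
\begin{equation}\label{Eig}
\max\left\{\lambda+F(D^2u)-f(x),H(Du)\right\}=0,\quad x\in\R^n.
\end{equation}
The model case is $F(M)=-\tr M$ and $H(p)=|p|-1$. There a controller pushes a Brownian particle, paying for the distance pushed and paying a running cost $f$. The eigenvalue $\lambda$ is the least long run average cost \cite{MRT}, and $u$ measures the relative cost of the starting point. Problems of this kind also govern the limit of small transaction costs in finance \cite{PST}. Nonlinear $F$ appear when the volatility is chosen by the controller, by an adversary, or by both.

The theory of \eqref{Eig} is due to Hynd \cite{Hynd12,Hynd17}, following Menaldi, Robin and Taksar \cite{MRT} and Kruk \cite{Kruk}. It is assumed in \cite{Hynd17} that $f$ is convex and $F$ is concave. These hypotheses produce a convex eigenfunction, and the analysis there is built on that fact. Uniqueness of convex eigenfunctions is obtained in one dimension and among radial functions. More recent work on multidimensional singular control has also relied on convexity \cite{CQ,DF} or on controlling a single coordinate \cite{CCF}. Nonconvex potentials that vanish at infinity are considered in \cite{CI}, where the emphasis is on the eigenvalue.

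When $f$ has several wells, eigenfunctions need not be unique up to constants, as the controller may be content to keep the particle in any one of the wells. The questions are then how many eigenfunctions there are and whether the control problem selects one. The aim of this paper is to answer these questions with no convexity assumption on $f$ or $F$.

We suppose throughout that there are $0<\theta\le\Theta$ with
\begin{equation}\label{Fassump}
\begin{cases}
-\Theta\tr P\le F(M+P)-F(M)\le-\theta\tr P,\quad (P\ge0)\\
F(tM)=tF(M),\quad (t\ge 0)
\end{cases}
\end{equation}
for symmetric $n\times n$ matrices $M,P$. The constraint $H$ is continuous and
\begin{equation}\label{Hassump}
K:=\{H\le0\}\ \text{is compact and convex},\qquad 0\in\Ko=\{H<0\}.
\end{equation}
We write $\ell(x):=\max_{p\in K}p\cdot x$, and $|K|$ is the volume of $K$. Of the cost we only ask that
\begin{equation}\label{fassump}
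f\in C(\R^n),\qquad \lim_{|x|\to\infty}\frac{f(x)}{|x|}=\infty.
\end{equation}
As in \cite{Hynd17}, an {\it eigenfunction} is a viscosity solution of \eqref{Eig} with $u(x)/\ell(x)\to1$ as $|x|\to\infty$. Here is our main result.

\begin{thm}\label{Thm1}
Assume \eqref{Fassump}, \eqref{Hassump} and \eqref{fassump}.\\
(i) There is exactly one $\lambda^*\in\R$ for which \eqref{Eig} has an eigenfunction. Each eigenfunction $u$ belongs to $C^{1,\alpha}_{\rm loc}(\R^n)$ for some $\alpha=\alpha(n,\theta,\Theta)>0$, and $u-\ell$ is bounded.\\
(ii) There are points $x_1,\dots,x_N$, with
\begin{equation}\label{Count}
1\le N\le\frac{1}{(n\theta)^n|K|}\int_{\R^n}(\lambda^*-f)_+^n\,dx,
\end{equation}
such that any two eigenfunctions $u,v$ satisfy
\begin{equation}\label{Determine}
\sup_{\R^n}(u-v)=\max_{1\le i\le N}\left(u(x_i)-v(x_i)\right).
\end{equation}
For $i\neq j$, the difference $u(x_i)-u(x_j)$ is not the same for all eigenfunctions.\\
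(iii) If $F$ is convex, then $u\mapsto(u(x_1),\dots,u(x_N))$ maps the eigenfunctions onto a convex subset of $\R^N$ with nonempty interior.
\end{thm}

By \eqref{Determine}, the set of eigenfunctions is isometric in the supremum norm to a subset of $\R^N$. We call $N$ the {\it multiplicity} of $\lambda^*$; it equals one exactly when eigenfunctions are unique up to a constant. The constant in \eqref{Count} cannot be improved for any $n$ and $N$ (Example \ref{Sharp}). Uniform ellipticity cannot be dropped: if $F\equiv0$ and $f$ attains its minimum on a ball $B$, then $\min_{y\in \overline B}\{g(y)+\ell(x-y)\}$ is an eigenfunction for every continuous $g$.

Next we consider the two standard approximations of the ergodic problem. The problem with a finite horizon and terminal cost $g$ leads to
\begin{equation}\label{Par}
\max\left\{u_t+F(D^2u)-f(x),H(Du)\right\}=0,\quad (x,t)\in\R^n\times(0,\infty)
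\end{equation}
with $u(\cdot,0)=g$, and the discounted problem leads to
\begin{equation}\label{Disc}
\max\left\{\delta u+F(D^2u)-f(x),H(Du)\right\}=0,\quad x\in\R^n.
\end{equation}
We say $g$ is {\it admissible} if it is bounded below and Lipschitz, with $Dg\in K$ almost everywhere. For example, $g\equiv0$ is admissible. The solutions $u$ of \eqref{Par} and $u_\delta$ of \eqref{Disc} are constructed in section \ref{ExistSec}.

\begin{thm}\label{Thm2}
(i) For each admissible $g$, the functions $u(\cdot,t)-\lambda^*t$ converge locally uniformly to an eigenfunction as $t\to\infty$.\\
(ii) If $F$ is convex, $u_\delta-\lambda^*/\delta$ converges locally uniformly to an eigenfunction as $\delta\to0^+$.
\end{thm}

Much more is true for typical costs. We give the set of costs satisfying \eqref{fassump} the topology of uniform convergence on $\R^n$.

\begin{thm}\label{Thm3}
For an open and dense set of costs $f$, we have $N=1$ and the convergence in Theorem \ref{Thm2}(i) is exponential. That is, for each admissible $g$ there are an eigenfunction $\phi$ and $C,\gamma>0$ such that
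$$
|u(x,t)-\lambda^*t-\phi(x)|\le Ce^{-\gamma t}(1+|x|),\quad x\in\R^n,\ t\ge1.
$$
\end{thm}

It was asked in \cite{Hynd17} whether rotational data force every eigenfunction to be radial. For $n\ge2$ this is so even for nonconvex costs.

\begin{cor}\label{SymCor}
Let $G$ be a closed, connected group of orthogonal matrices such that $f(Ox)=f(x)$, $OK=K$ and $F(OMO^t)=F(M)$ for $O\in G$. Then every eigenfunction is invariant under $G$.
\end{cor}

Our last result concerns the variational formulae of \cite{Hynd12}. For nonlinear $F$, the second one was obtained in \cite{Hynd17} only as an inequality, and the first under the assumption that some eigenfunction has bounded second derivatives.

\begin{thm}\label{Thm4}
The eigenvalue $\lambda^*$ is equal to both
$$
\lambda_+:=\inf\left\{\sup_{H(D\psi)<0}\left\{-F(D^2\psi)+f\right\}:\psi\in C^2(\R^n),\ \liminf_{|x|\to\infty}\frac{\psi(x)}{\ell(x)}\ge1\right\}
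$$
and
$$
\lambda_-:=\sup\left\{\inf_{\R^n}\left\{-F(D^2\varphi)+f\right\}:\varphi\in C^2(\R^n),\ H(D\varphi)\le0\right\}.
$$
\end{thm}

Equation \eqref{Eig} lies between two well understood classes. For uniformly elliptic equations without a constraint, the strong maximum principle gives simplicity and large time convergence \cite{BS01}. For first order and degenerate Hamilton--Jacobi equations, solutions are determined by their values on the Aubry or Mather set \cite{FS,MT}, and they may form an infinite dimensional family. The convergence theorems in that setting \cite{CGMT,DFIZ,Fathi,IMT} use convexity of the equation, and large time convergence can fail without such structure \cite{BS00}. Equation \eqref{Eig} is degenerate, and it is not convex even under the hypotheses of \cite{Hynd17}. Theorem \ref{Thm1} shows that it nevertheless behaves like a control problem with finitely many states. The closest result we know is the spectral theorem of Akian and Gaubert \cite{AG} for convex monotone maps of $\R^d$.

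The main idea is a replacement for the strong maximum principle. Two solutions that touch need not agree. We show, however, that their contact set is a {\it trap}: a closed set on which the solution also solves a state constrained problem in the sense of Soner \cite{Soner}. Being a trap is a first order condition which does not involve $F$. This is why we can compare a solution with several others in succession, although the corresponding linearizations of $F$ differ. The proof uses exterior normals as in Bony's work \cite{Bony}. The gradient of an eigenfunction maps each trap onto a set containing $\Ko$, and \eqref{Count} then follows as in the Aleksandrov--Bakelman--Pucci proof of the Wulff inequality \cite{CRS}. We do not settle whether Theorem \ref{Thm2}(ii) holds for concave $F$.

The paper is organized as follows. Sections \ref{CompSec} and \ref{ExistSec} treat comparison, existence and regularity. Traps are studied in section \ref{TrapSec}, and the proofs of Theorem \ref{Thm1} and Corollary \ref{SymCor} are completed in section \ref{MultSec}. Theorems \ref{Thm2}, \ref{Thm3} and \ref{Thm4} are proved in sections \ref{ConvSec}, \ref{GenSec} and \ref{MinMaxSec}, respectively.

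\section{Comparison principle}\label{CompSec}
All equations are understood in the viscosity sense \cite{CIL}. Subsolutions are real valued and upper semicontinuous. Supersolutions are lower semicontinuous, and we allow them to equal $+\infty$ outside a nonempty closed set; they are only tested where they are finite. Functions of $x$ will often be regarded as functions of $(x,t)$. A subsolution of \eqref{Eig} or \eqref{Disc} is Lipschitz and satisfies
\begin{equation}\label{Lip}
u(x)-u(y)\le\ell(x-y),\quad x,y\in\R^n
\end{equation}
(Lemma 2.1 of \cite{Hynd17}), as does each time slice of a continuous subsolution of \eqref{Par}. We set $c_1:=\max_K|p|$, $\langle x\rangle:=\sqrt{1+|x|^2}$ and
$$
\Pu(M):=\max\{-\tr(AM):\theta I_n\le A\le\Theta I_n\},
$$
so that $F(M+M')\le F(M)+\Pu(M')$.

We will double variables only once, in the following lemma.

\begin{lem}\label{Doubling}
Let $K'\subset K$ be compact, and let $f_1,f_2$ be continuous. Suppose that near $z\in\R^{n+1}$
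$$
u_t+F(D^2u)\le f_1,\qquad Du\in K',\qquad \max\{v_t+F(D^2v)-f_2,H(Dv)\}\ge0.
$$
Suppose also that $\varphi$ is smooth, $v-u-\varphi$ has a finite local minimum at $z$, and
$$
\varphi_t+\Pu(D^2\varphi)<f_2-f_1\quad\text{at } z.
$$
Then there are smooth functions $\varphi_k$ touching $v$ from below at points $z_k\to z$, such that the vectors $p_k:=D\varphi_k(z_k)$ lie outside $\Ko$ and converge to a vector $p$ with $p-D\varphi(z)\in K'$.
\end{lem}
\begin{proof}
We may assume the minimum is strict. Let $(z_k,z_k')$ minimize
$$
(v-\varphi)(\zeta)-u(\zeta')+k|\zeta-\zeta'|^2
$$
for $\zeta,\zeta'$ in a small closed ball about $z$. Both points tend to $z$. By Theorem 3.2 of \cite{CIL} there are $b\in\R$, $q\in\R^n$ and $X\le Y$, depending on $k$, such that $(b,q,X)$ is a limiting superjet of $u$ at $z_k'$ and $(b+\varphi_t,q+D\varphi,Y+D^2\varphi)$ is a limiting subjet of $v$ at $z_k$. Here we list the time derivative, the gradient and the spatial hessian. Thus $q\in K'$, and for large $k$
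$$
b+\varphi_t+F(Y+D^2\varphi)\le b+F(X)+\varphi_t+\Pu(D^2\varphi)\le f_1(z_k')+\varphi_t+\Pu(D^2\varphi)<f_2(z_k).
$$
The strict inequality persists for the true subjets of $v$ that approximate this limiting subjet. Their gradients therefore lie outside $\Ko$. We conclude by passing to a subsequence.
\end{proof}

\begin{prop}\label{ParComp}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{Par}, both semicontinuous on $\R^n\times[0,\infty)$. If $v$ is bounded below on bounded time intervals and $u\le v$ at $t=0$, then $u\le v$.
\end{prop}
\begin{proof}
Fix $T>0$. After adding $C(1+t)$ to $u$ and $v$, we may suppose $f\ge0$, and $v\ge0$ for $t\le T$. For $R>1$, put $\Phi(s):=(R-1)\tanh(s/R)$. Then $\Phi(s)\le s_+$, $0<\Phi'\le1-1/R$ and $|\Phi''|\le1/R$. By \eqref{Fassump}, the bounded function $w=\Phi(u)$ satisfies
$$
w_t+F(D^2w)\le f+\Theta c_1^2/R,\qquad Dw\in(1-1/R)K.
$$
Let $\varphi:=-\Theta c_1^2t/R-\epsilon/(T-t)-\eta\langle x\rangle$ with $\epsilon,\eta>0$. The function $v-w-\varphi$ has a minimum on $\R^n\times[0,T)$. If it occurs at a positive time and $n\Theta\eta<\epsilon/T^2$, Lemma \ref{Doubling} gives a vector outside $\Ko$ within distance $\eta$ of $(1-1/R)K$. This is impossible for small $\eta$. So the minimum occurs at $t=0$ and is nonnegative. Now send $\eta\to0$, $\epsilon\to0$ and $R\to\infty$, in this order.
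\end{proof}

Since $\ell$ is convex and $f$ is superlinear,
\begin{equation}\label{GrowthBarrier}
\min\{t,1\}\,\ell(x)-C(1+t)
\end{equation}
is a subsolution of \eqref{Par} for all large $C$. This has the following consequences.

\begin{cor}\label{EigComp}
Let $u$ be a subsolution of \eqref{Eig} with eigenvalue $\lambda$. Let $v$ be a supersolution with eigenvalue $\mu$ that is bounded below. Then $v-\ell$ is bounded below and $\lambda\le\mu$. If $\lambda=\mu$, then $v-u$ attains its minimum over $\R^n$.
\end{cor}
\begin{proof}
Comparing \eqref{GrowthBarrier} with $v+\mu t$ proves the first claim, which does not involve $u$. So for $\tau\in(0,1)$, $v-\tau u$ has a minimum point $x_\tau$. Lemma \ref{Doubling}, with $\varphi=0$ and $K'=\tau K$, gives
$$
(1-\tau)f(x_\tau)\le\mu-\tau\lambda.
$$
As $f$ is bounded below, we find $\lambda\le\mu$ upon sending $\tau\to1$. If $\lambda=\mu$, the points $x_\tau$ lie in the compact set $\{f\le\lambda\}$, and any cluster point as $\tau\to1$ minimizes $v-u$.
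\end{proof}

\begin{cor}\label{DiscComp}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{Disc}. If $v$ is Lipschitz and bounded below, then $u\le v$.
\end{cor}
\begin{proof}
Applying the first claim of Corollary \ref{EigComp} with the superlinear cost $f-\delta v$, we see $v-\ell$ is bounded below. At a minimum point of $v-\tau u$, Lemma \ref{Doubling} gives $\delta(v-\tau u)\ge(1-\tau)\inf f$. Let $\tau\to1$.
\end{proof}

\section{Existence and regularity of solutions}\label{ExistSec}
The constant $\inf f/\delta$ is a subsolution of \eqref{Disc}. The gradient of $2c_1\langle x\rangle$ lies outside $K$ when $|x|\ge1$. Hence $2c_1\langle x\rangle+A/\delta$ is a supersolution for some $A$ independent of $\delta$. By Perron's method and Corollary \ref{DiscComp}, \eqref{Disc} has a unique solution $u_\delta$ that is bounded below, and it lies between these two functions.

Now let $g$ be admissible, with standard mollification $g^\epsilon$. For $y\in\R^n$, the functions
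$$
g^\epsilon(x)-c_1\epsilon-C_\epsilon t\qquad\text{and}\qquad g(y)+\frac{|x-y|^2}{2\epsilon}+\frac{c_1^2\epsilon}{2}+\left(\frac{n\Theta}{\epsilon}+\max_{y+\epsilon K}f\right)t
$$
are respectively a subsolution and a supersolution of \eqref{Par}, and they enclose $g$ at $t=0$. Here $C_\epsilon$ does not depend on $g$. Perron's method and Proposition \ref{ParComp} give a unique continuous solution $u$ of \eqref{Par} with $u(\cdot,0)=g$ that is bounded below on bounded time intervals. The same barriers may be used starting from any time. So $u$ is uniformly continuous on $B\times[0,\infty)$ for each ball $B$.

\begin{prop}\label{Reg}
Let $v$ be a continuous solution of \eqref{Par} that is bounded below on bounded time intervals. Then
\begin{equation}\label{TwoSided}
\inf_{\R^n}f\le v_t+F(D^2v)\le f.
\end{equation}
Consequently $Dv$ exists and satisfies interior H\"older estimates in $(x,t)$. These depend only on $n,\theta,\Theta$, $\inf f$ and local bounds for $v$ and $f$.
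\end{prop}
\begin{proof}
Only the first inequality in \eqref{TwoSided} needs proof. Suppose $v-\varphi$ has the strict minimum $0$ at $(x_0,t_0)$ on a compact neighborhood $Q$. For $\tau\in(1/2,1)$, let $(x_\tau,t_\tau,y_\tau)$ minimize
$$
v(y,t)+\tau\ell(x-y)-\varphi(x,t),\qquad (x,t)\in Q,\ y\in\R^n.
$$
The minimum value is at most $0$, so $y_\tau$ stays bounded. By \eqref{Lip},
$$
(v-\varphi)(x_\tau,t_\tau)\le(1-\tau)\ell(x_\tau-y_\tau),
$$
and so $(x_\tau,t_\tau)\to(x_0,t_0)$ as $\tau\to1$. Varying $x$ alone shows $D\varphi(x_\tau,t_\tau)\in\tau K\subset\Ko$. Varying $(x,t)$ with $x-y$ fixed shows that a translate of $\varphi$ touches $v$ from below at $(y_\tau,t_\tau)$. Therefore $\varphi_t+F(D^2\varphi)\ge f(y_\tau)\ge\inf f$ at $(x_\tau,t_\tau)$, and we let $\tau\to1$.

The interior $C^{1,\alpha}$ estimate of Wang \cite{Wang} bounds the H\"older norm of $Dw$ in terms of $\sup|w|$ and $\sup|h|$ whenever $w_t+F(D^2w)=h$ with $h$ continuous. To apply it, fix a cylinder on which both bounds in \eqref{TwoSided} lie in $[-A,A]$, and let $\beta$ denote truncation at $\pm A$. Solve $w_t+F(D^2w)=\beta(j(v-w))$ with $w=v$ on the parabolic boundary. By comparison $|w-v|\le A/j$, and the estimate passes to $v$ as $j\to\infty$.
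\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}(i)]
As we saw in the proof of Corollary \ref{DiscComp}, $u_\delta-\ell$ is bounded below, so $u_\delta$ has a minimum point $x_\delta$. Testing with a constant gives
$$
f(x_\delta)\le\delta u_\delta(x_\delta)\le A+2c_1\delta.
$$
Thus $x_\delta$ and $\delta u_\delta(x_\delta)$ are bounded for $\delta\le1$. Along a sequence $\delta\to0$, we have $\delta u_\delta(x_\delta)\to\lambda^*$, and $u_\delta-u_\delta(x_\delta)$ converges locally uniformly to a nonnegative solution of \eqref{Eig} with $\lambda=\lambda^*$. By \eqref{Lip} and Corollary \ref{EigComp}, any solution that is bounded below differs from $\ell$ by a bounded function, and its eigenvalue is $\lambda^*$. The regularity of an eigenfunction $u$ follows from Proposition \ref{Reg} applied to $u+\lambda^*t$.
\end{proof}

Since $\lambda^*$ is unique, this proof also shows that $\delta\min u_\delta\to\lambda^*$, and that $\delta u_\delta\to\lambda^*$ locally uniformly.

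\section{Traps}\label{TrapSec}
In sections \ref{TrapSec} through \ref{GenSec} we replace $f$ with $f-\lambda^*$, so that $\lambda^*=0$. Sub- and supersolutions of \eqref{Eig} have eigenvalue $0$ unless we say otherwise. Fix an eigenfunction $\phi$ and define the open set
$$
\Omega:=\{x\in\R^n:D\phi(x)\in\Ko\}.
$$
For a closed set $Z$, we let $\phi_Z$ equal $\phi$ on $Z$ and $+\infty$ elsewhere.

\begin{defn}
A nonempty closed set $Z\subset\R^n$ is a {\it trap} for $\phi$ if, whenever $\psi\in C^1(\R^n)$ has a local maximum relative to $Z$ at $x\in Z$,
\begin{equation}\label{TrapCond}
D\phi(x)+D\psi(x)\in\Ko\quad\Longrightarrow\quad D\psi(x)=0.
\end{equation}
\end{defn}

For example, $\R^n$ is a trap. If $K$ is the unit ball and $\partial Z$ is smooth, \eqref{TrapCond} says that $D\phi$ is a unit vector on $\partial Z$ which does not point into $Z$. Failure of \eqref{TrapCond} is an open condition on $(x,D\psi(x))$. By the usual perturbation argument, it is therefore enough to check \eqref{TrapCond} for smooth $\psi$ and strict local maxima.

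\begin{lem}\label{Basic}
Let $Z$ be a trap for $\phi$.\\
(i) $Z\cap\Omega$ is open. Thus $Z$ contains each component of $\Omega$ that it meets.\\
(ii) If $\varphi\in C^1$ touches $\phi_Z$ from below at $x$ and $D\varphi(x)\in\Ko$, then $D\varphi(x)=D\phi(x)$ and $x\in Z\cap\Omega$. In particular, $\phi_Z$ is a supersolution of \eqref{Eig}.\\
(iii) If $v$ is an eigenfunction and $v-\phi$ is constant on $Z$, then $Z$ is a trap for $v$.
\end{lem}
\begin{proof}
If $x\in\partial Z\cap\Omega$, choose $y\notin Z$ so close to $x$ that a point $x'\in Z$ nearest to $y$ lies in $\Omega$. For small $\epsilon>0$, $\psi=-\epsilon|\cdot-y|^2$ violates \eqref{TrapCond} at $x'$. This proves (i). The first claim in (ii) is \eqref{TrapCond} with $\psi=\varphi-\phi$. The second follows because $\phi_Z=\phi$ near $x$.

For (iii), let $\psi$ have a local maximum relative to $Z$ at $x$, with $Dv(x)+D\psi(x)\in\Ko$. Up to a constant, $v+\psi$ touches $\phi_Z$ from below at $x$. So $x$ is interior to $Z$, and $D\psi(x)=0$.
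\end{proof}

The next estimate shows that no trap is small.

\begin{prop}\label{ABP}
Every trap $Z$ satisfies
$$
\int_{Z\cap\Omega}(-f)_+^n\,dx\ge(n\theta)^n|K|.
$$
In particular, $Z$ meets $\Omega$ and the compact set $\{f\le0\}$.
\end{prop}
\begin{proof}
Fix $\tau\in(0,1)$. As $\phi-\ell$ is bounded, $\phi(y)-p\cdot y$ has a minimum over $Z$ for each $p\in\tau K$, and the set $\Gamma$ of all such minimum points is compact. By Lemma \ref{Basic}, $\Gamma$ lies in the open set $Z\cap\Omega$, and $p=D\phi(y)$ at a minimum point $y$. Define
$$
v^\epsilon(x):=\min_{y\in Z}\left\{\phi(y)+\frac{|x-y|^2}{2\epsilon}\right\},\qquad \Gamma^\epsilon:=\{y+\epsilon D\phi(y):y\in\Gamma\}.
$$
Let $y\in\Gamma$, $p=D\phi(y)$ and $x=y+\epsilon p$. Then the minimum defining $v^\epsilon(x)$ is attained at $y$, and the semiconcave function $v^\epsilon$ has a supporting plane from below at $x$ with slope $p$. For two such triples, $(p-p')\cdot(y-y')\ge0$ and hence $\epsilon|p-p'|\le|x-x'|$. So $Dv^\epsilon$ is a Lipschitz map of $\Gamma^\epsilon$ onto $\tau K$.

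By Aleksandrov's theorem, $v^\epsilon$ is twice differentiable at almost every $x\in\Gamma^\epsilon$, and $D^2v^\epsilon(x)\ge0$. Since $v^\epsilon(x+h)-v^\epsilon(x)\le\phi_Z(y+h)-\phi_Z(y)$, the pair $(p,D^2v^\epsilon(x))$ is a subjet of $\phi_Z$ at $y$. It follows that
$$
n\theta\left(\det D^2v^\epsilon(x)\right)^{1/n}\le\theta\Delta v^\epsilon(x)\le-F(D^2v^\epsilon(x))\le-f(y).
$$
The area formula now gives
$$
(n\theta\tau)^n|K|\le\int_{\Gamma^\epsilon}\left(-f(x-\epsilon Dv^\epsilon(x))\right)_+^n\,dx.
$$
For small $\epsilon$, the sets $\Gamma^\epsilon$ lie in a fixed compact subset of $Z\cap\Omega$. We conclude by sending $\epsilon\to0$ and then $\tau\to1$.
\end{proof}

\begin{lem}\label{Stable}
(i) Suppose $\phi_k\to\phi$ in $C^1_{\rm loc}$, and the closed sets $Z_k$ satisfy \eqref{TrapCond} for $\phi_k$ and meet a fixed compact set. Then the set $Z$ of cluster points of sequences $y_k\in Z_k$ is a trap for $\phi$.\\
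(ii) Every trap contains a trap that is minimal under inclusion.
\end{lem}
\begin{proof}
The set $Z$ is closed and nonempty. Let $\psi$ have a strict local maximum relative to $Z$ at $x$. Along a subsequence, $\psi$ has local maxima relative to $Z_k$ at points tending to $x$. If \eqref{TrapCond} failed at $x$, it would fail at these points for large $k$. This proves (i).

The intersection of a chain of closed subsets of $\R^n$ is the intersection of a decreasing sequence of its members. By (i) and Proposition \ref{ABP}, the intersection of a chain of traps is thus a trap, and Zorn's lemma gives (ii).
\end{proof}

We will produce traps from nonnegative solutions of the linearized inequality
\begin{equation}\label{Lin}
\max\left\{W_t+\Pu(D^2W),H(D\phi+DW)\right\}\ge0.
\end{equation}

\begin{lem}\label{LinLem}
Let $w$ be a continuous subsolution of \eqref{Par}.\\
(i) If $Z$ is a trap and $A>0$, then $W=A(\phi_Z-w)$ satisfies \eqref{Lin}. Moreover, $W_t+\Pu(D^2W)\ge0$ for $x\in Z\cap\Omega$.\\
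(ii) If $Dw$ exists and is continuous, $v$ is a supersolution of \eqref{Par} and $A\ge1$, then $W=A(v-w)$ satisfies \eqref{Lin} with $Dw$ in place of $D\phi$.
\end{lem}
\begin{proof}
Let $\varphi$ touch $W$ from below at $z=(x,t)$, and suppose $\varphi_t+\Pu(D^2\varphi)<0$ there. Put $q:=D\varphi(z)$. We apply Lemma \ref{Doubling} with the test function $\varphi/A$.

(i) We obtain $\varphi_k$ touching $\phi_Z$ from below at $(y_k,t_k)\to z$, with gradients $p_k\notin\Ko$ that converge to $p$, where $p-q/A\in K$. Suppose that $D\phi(x)+q\in\Ko$. With $\sigma:=A/(1+A)$, the convexity of $K$ gives
$$
D\phi(x)+\sigma(p-D\phi(x))=\sigma(p-q/A)+(1-\sigma)(D\phi(x)+q)\in\Ko.
$$
So $D\phi(y_k)+\sigma(p_k-D\phi(y_k))\in\Ko$ for large $k$. Now \eqref{TrapCond}, with $\psi=\sigma(\varphi_k(\cdot,t_k)-\phi)$, yields $p_k=D\phi(y_k)$. But then $p_k\in\Ko$, a contradiction. This proves \eqref{Lin}. If $x\in Z\cap\Omega$, then $p_k=D\phi(y_k)\in\Ko$ for large $k$ regardless of $q$, which proves the second claim.

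(ii) We may take $K'$ in an arbitrarily small neighborhood of $Dw(z)$, so $Dw(z)+q/A\notin\Ko$. As $Dw(z)\in K$ and $A\ge1$, also $Dw(z)+q\notin\Ko$.
\end{proof}

The following assertion is our substitute for the strong maximum principle.

\begin{prop}\label{ZeroSet}
Suppose $W\ge0$ is lower semicontinuous and satisfies \eqref{Lin} in $\R^n\times(0,\infty)$. Let $Y$ be the set of $x$ for which there are zeros $(y_k,t_k)$ of $W$ with $y_k\to x$ and $t_k\to\infty$. If $Y$ is nonempty, it is a trap.
\end{prop}
\begin{proof}
The set $Y$ is closed. Suppose a smooth $\psi$ has the strict local maximum $0$ relative to $Y$ at $x$, and that $q:=D\psi(x)\neq0$ satisfies $D\phi(x)+q\in\Ko$. Replacing $\psi$ with $(e^{A\psi}-1)/A$ preserves these properties and adds $Aq\otimes q$ to $D^2\psi(x)$. Taking $A$ large, we find a ball $B$ about $x$ and $\sigma>0$ such that
$$
\Pu(D^2\psi)<-\sigma\ \ \text{and}\ \ D\phi+D\psi\in\Ko\quad\text{on }\overline B,\qquad \psi<0\quad\text{on }Y\cap\partial B.
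$$

Choose $L$ with $\sigma L/2>1+\max_{\overline B}\psi$, and zeros $(y_k,t_k)$ of $W$ with $y_k\to x$, $t_k\to\infty$. Set
$$
\Psi_k(y,t):=\psi(y)-\frac{\sigma}{2L}(t-t_k)^2\quad\text{on}\quad Q_k:=\overline B\times[t_k-L,t_k+L].
$$
We have $\Psi_k\le-1$ on the top and bottom of $Q_k$. By the definition of $Y$, for large $k$ the function $\Psi_k$ is also less than a fixed negative number at all zeros of $W$ on the side of $Q_k$. However, $\Psi_k(y_k,t_k)\to0$. So we can fix $k$ for which the maximum of $\Psi_k$ over $Q_k\cap\{W=0\}$ is attained only in the interior of $Q_k$.

As $\epsilon\to0^+$, the minimum points of $W-\epsilon\Psi_k$ on $Q_k$ cluster only at these maximum points. They are thus interior for small $\epsilon\in(0,1)$. But $\partial_t\Psi_k+\Pu(D^2\Psi_k)<0$ on $Q_k$, and $D\phi+\epsilon D\psi\in\Ko$ by convexity. This contradicts \eqref{Lin}.
\end{proof}

\begin{cor}\label{Contact}
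(i) If $u$ is a subsolution of \eqref{Eig} and $Z$ is a trap, the set where $u-\phi$ attains its maximum over $Z$ is a trap. In particular, $u-\phi$ is constant on each minimal trap.\\
(ii) If $v$ is a supersolution of \eqref{Eig} that is bounded below, the set where $v-\phi$ attains its minimum is a trap.\\
(iii) All eigenfunctions have the same minimal traps.
\end{cor}
\begin{proof}
In (i) and (ii), the extrema are attained by Corollary \ref{EigComp}. After adding a constant to $u$ or $v$, we apply Lemma \ref{LinLem} and Proposition \ref{ZeroSet} to $W=\phi_Z-u$ or $W=v-\phi$.

Let $Z$ be a minimal trap for $\phi$, and let $v$ be another eigenfunction. By (i) and Lemma \ref{Basic}(iii), $Z$ is a trap for $v$. It contains a minimal trap $Z'$ for $v$. By the same reasoning $Z'$ is a trap for $\phi$, so $Z'=Z$.
\end{proof}

\section{Multiplicity of the eigenvalue}\label{MultSec}

\begin{proof}[Proof of Theorem \ref{Thm1}(ii)]
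By Proposition \ref{ABP}, the number of sets in any family of pairwise disjoint minimal traps is at most the right hand side of \eqref{Count}, which is finite. Choose such a family $Z_1,\dots,Z_N$ with $N$ as large as possible. Let $x_i$ minimize $\phi$ over $Z_i$. By Lemma \ref{Basic}, $x_i$ is an interior point of $Z_i$.

Let $u,v$ be eigenfunctions. By Corollary \ref{Contact}, applied with $v$ in place of $\phi$ and $Z=\R^n$, the function $u-v$ equals its maximum throughout some minimal trap. This trap meets one of the $Z_i$, and $u-v$ is constant on $Z_i$. So $u-v$ attains its maximum at $x_i$, which is \eqref{Determine}.

Finally, if $u(x_i)-u(x_j)$ is the same for all eigenfunctions for some $i\ne j$, we discard $x_j$ and $Z_j$. This does not affect \eqref{Count} or \eqref{Determine}, and we repeat it as often as necessary.
\end{proof}

The final number $N$ does not depend on these choices. It is the number of classes of minimal traps, where two traps are identified if each difference of eigenfunctions takes the same value on both.

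\begin{lem}\label{Lift}
Each subsolution $w$ of \eqref{Eig} lies below an eigenfunction that agrees with $w$ on every minimal trap.
\end{lem}
\begin{proof}
On a minimal trap $Z$ we have $w=\phi+c_Z$. The constants $c_Z$ are bounded, since each $Z$ meets $\{f\le0\}$. So for large $C$, $g:=\max\{w,\phi-C\}$ is an admissible subsolution that equals $w$ on every minimal trap. Let $u$ solve \eqref{Par} with $u(\cdot,0)=g$. By Proposition \ref{ParComp}, $u\ge g$, $u$ is nondecreasing in $t$, and $u\le\phi_Z+c_Z$ for each $Z$. In view of \eqref{Lip}, $u(\cdot,t)$ converges locally uniformly as $t\to\infty$. The limit is the required eigenfunction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}(iii)]
By Lemma \ref{Lift}, the image $\mathcal C$ of the eigenfunctions is also the set of vectors $(w(x_1),\dots,w(x_N))$ with $w$ a subsolution. So $\mathcal C$ is closed under coordinatewise maxima and under adding multiples of ${\bf 1}=(1,\dots,1)$. When $F$ is convex, convex combinations of subsolutions are subsolutions (see the proof of Theorem 5.8 in \cite{CC}), and so $\mathcal C$ is convex.

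Let $L$ be the linear space parallel to the affine hull of $\mathcal C$, and let $c$ be a relative interior point of $\mathcal C$. By part (ii), $L$ lies in none of the hyperplanes $\{d_i=d_j\}$. Hence there is $d\in L$ with distinct coordinates and $c+d\in\mathcal C$. As $\max\{c+d,c+s{\bf 1}\}\in\mathcal C$, we have $(d-s{\bf 1})_+\in L$ for all $s\in\R$. These vectors span $\R^N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{SymCor}]
Let $u$ be an eigenfunction. Take $O\in G$ so close to the identity that $Ox_i$ and $O^{-1}x_i$ lie in $Z_i$ for every $i$. Since $u\circ O$ is an eigenfunction, $u\circ O-u$ equals a constant $c_i$ on $Z_i$. As $x_i$ minimizes $u$ over $Z_i$,
$$
0\le u(Ox_i)-u(x_i)=c_i=u(x_i)-u(O^{-1}x_i)\le0.
$$
By \eqref{Determine}, $u\circ O=u$. A neighborhood of the identity generates $G$, so the claim follows.
\end{proof}

\begin{ex}\label{Sharp}
We check that \eqref{Count} is sharp. Let $F(M)=-\tr M$, let $K$ be the closed unit ball, and fix an integer $m\ge1$ and $\epsilon\in(0,1/2)$. Choose a smooth $\beta$ with $0\le\beta'\le1$, $\beta(r)=r$ near $0$, and $\beta(r)=1$ for $r\ge1+\epsilon$. For widely separated points $a_1,\dots,a_m$, set
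$$
v_i(x):=\int_0^{|x-a_i|}\beta(r)\,dr.
$$
Then $0\le\Delta v_i\le n$. For $c\in[0,1]^m$, there are smooth functions $w_c$ with $|Dw_c|\le1$ and $w_c=v_i+c_i$ on $B_2(a_i)$, which are bounded in $C^2(\R^n)$ uniformly in $c$. Select $f$ satisfying \eqref{fassump} such that
$$
f=-\Delta v_i\ \text{ on }B_{1+\epsilon}(a_i),\qquad f\ge-\Delta w_c\ \text{ for all }c,\qquad f\ge0\ \text{ outside }\bigcup_iB_{1+2\epsilon}(a_i).
$$

Each $w_c$ is a subsolution and each $v_i$ is a supersolution with eigenvalue $0$, so $\lambda^*=0$. Moreover, $w_c\le v_i+c_i$ on $\R^n$. The solution of \eqref{Par} starting from $w_c$ therefore increases to an eigenfunction with value $c_i$ at $a_i$. By \eqref{Determine}, $[0,1]^m$ is a Lipschitz image of a subset of $\R^N$, and so $N\ge m$. On the other hand, the right hand side of \eqref{Count} is at most $m(1+2\epsilon)^n$. For small $\epsilon$ this forces $N=m$.
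\end{ex}

\section{Convergence to eigenfunctions}\label{ConvSec}
Let $u$ solve \eqref{Par} with admissible initial data, and let $\phi$ be any eigenfunction. Comparison with \eqref{GrowthBarrier} shows that $u(\cdot,1)-\phi$ is bounded. By Proposition \ref{ParComp}, $u-\phi$ is then bounded on $\R^n\times[1,\infty)$. After adding the same constant to $u$ and $\phi$, we can find $C_0,R>0$ such that for $t\ge1$
\begin{equation}\label{Normalize}
0\le u,\phi\le f+C_0,\qquad u(0,t),\phi(0)\le C_0,\qquad u,\phi\ge8C_0\ \text{ for }|x|\ge R.
\end{equation}

We have not shown that minimal traps are bounded, so we need a way to control large $|x|$. If $w\le f+C_0$ is a subsolution of \eqref{Par} and $a\in[0,1]$, then
\begin{equation}\label{Lyap}
w^a(x,t):=(1-ae^{-t})w(x,t)-C_0a(1-e^{-t})
\end{equation}
is also a subsolution. Indeed, $Dw^a\in K$, and by the homogeneity of $F$
$$
w^a_t+F(D^2w^a)\le(1-ae^{-t})f+ae^{-t}(w-C_0)\le f.
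$$

\begin{proof}[Proof of Theorem \ref{Thm2}(i)]
1. By the stability of viscosity solutions, $\overline u:=\limsup_{t\to\infty}u(\cdot,t)$ is a subsolution of \eqref{Eig} and $\underline u:=\liminf_{t\to\infty}u(\cdot,t)$ is a supersolution. Let $\phi\ge\overline u$ be the eigenfunction given by Lemma \ref{Lift}, and arrange \eqref{Normalize}. Fix a minimal trap $Z$, so that $\overline u=\phi$ on $Z$. Any sequence of times tending to $\infty$ has a subsequence $s_k$ along which $u(x,s_k+t)$ converges locally uniformly on $\R^{n+1}$ to a solution $w\le\phi$. Put $W:=\phi_Z-w\ge0$.

2. We claim that $W(\cdot,t_0)$ has a zero in $\overline B_R$ for each $t_0$. Otherwise $W(\cdot,t_0)\ge2c$ on $\overline B_R$ for some $c\in(0,C_0)$. Set $a:=c/(4C_0)$. Then for large $k$
\begin{equation}\label{Gain}
(1-a)u(\cdot,s_k+t_0)\le\phi_Z-c\quad\text{on }\R^n.
\end{equation}
On $\overline B_R$ this holds by uniform convergence. Outside a large ball independent of $k$, it holds because $u-\phi$ is bounded. In the remaining annulus, $au\ge2c$ and $u\le\phi+c$ for large $k$.

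Fix such a $k$. Apply \eqref{Lyap} to $u(x,s_k+t_0+t)$, and compare the result with the supersolution $\phi_Z-c$ using \eqref{Gain}. Letting $t\to\infty$ gives $\overline u\le\phi-c+C_0a<\phi$ on $Z$, a contradiction.

3. By Lemma \ref{LinLem} and Proposition \ref{ZeroSet}, the set $Y\subset Z$ associated with $W$ is a trap. So $Y=Z$. If $B\subset Z\cap\Omega$ is an open ball, then $W$ has zeros in $B$ at arbitrarily large times, and $W_t+\Pu(D^2W)\ge0$ in $B\times\R$. A nonnegative solution of this inequality that vanishes at a point also vanishes in $B$ at all earlier times, by the weak Harnack inequality \cite{Wang}. Hence $W\equiv0$ in $B\times\R$. As the sequence of times was arbitrary, $\underline u=\phi$ on $Z\cap\Omega$.

4. By Corollary \ref{Contact}(ii), $\underline u-\phi$ equals its minimum throughout some minimal trap $Z$. Since $Z\cap\Omega\ne\emptyset$, step 3 shows that this minimum is $0$. Therefore $\phi\le\underline u\le\overline u\le\phi$. The convergence is locally uniform by \eqref{Lip}.
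\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}(ii)]
Let $\phi$ be an eigenfunction with $0\le\phi\le f+C_0$. Corollary \ref{DiscComp} gives $(1-\delta)\phi-C_0\le u_\delta\le\phi$ for $\delta<1$. So the family $u_\delta$ is precompact for locally uniform convergence, and its limits as $\delta\to0$ are eigenfunctions. Let $w=\lim u_{\eta_k}$ be one of them. For $\epsilon\in(0,1)$ and $\delta<\eta_k<1$, set
$$
v:=(1-\epsilon\delta)\left[\left(1-\frac\delta{\eta_k}\right)w+\frac\delta{\eta_k}u_{\eta_k}\right],\qquad\omega_k:=\sup_{\R^n}\left\{(w-u_{\eta_k})_+-\epsilon f\right\}.
$$
By convexity, $Dv\in K$ and $F(D^2v)\le(1-\epsilon\delta)(f-\delta u_{\eta_k})$. Thus $\delta v+F(D^2v)\le f+\delta\omega_k$, and $u_\delta\ge v-\omega_k$. It follows that $\liminf_{\delta\to0}u_\delta\ge w-\omega_k$. As $f$ is superlinear, $\omega_k\to-\epsilon\inf f$. Sending $k\to\infty$ and then $\epsilon\to0$, we find that every limit of $u_\delta$ lies above $w$. Since $w$ was an arbitrary limit, there is only one.
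\end{proof}

\section{Generic costs}\label{GenSec}
Let us call a cost {\it irreducible} if, for some eigenfunction $\phi$, there is an open ball $B$ with $\overline B\subset\Omega$ that is contained in every trap. In this case any two minimal traps meet, so $N=1$. Theorem \ref{Thm3} follows from the two propositions below.

\begin{prop}
The irreducible costs form an open and dense set.
\end{prop}
\begin{proof}
Suppose $f_k\to f$ uniformly, and let $\lambda_k,\phi_k$ be corresponding eigenvalues and eigenfunctions with $\min\phi_k=0$. Let $\Omega_k:=\{D\phi_k\in\Ko\}$. Corollary \ref{EigComp} gives $\lambda_k\to0$. The minimum points of $\phi_k$ lie in $\{f_k\le\lambda_k\}$, and each trap for $\phi_k$ meets this set, which is bounded uniformly in $k$. By Proposition \ref{Reg}, $(\phi_k)$ is precompact in $C^1_{\rm loc}$, and its limits are eigenfunctions for $f$.

Assume first that $f$ is irreducible, with ball $B$. Then $D\phi_k\to D\phi$ locally uniformly, and $\overline B\subset\Omega_k$ for large $k$. So each trap for $\phi_k$ either contains $B$ or misses $B$. If the latter happened for infinitely many $k$, Lemma \ref{Stable} would give a trap for $\phi$ that misses $B$. Hence $f_k$ is irreducible for large $k$. This proves openness.

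Now let $f$ be arbitrary. Choose a minimal trap $Z$, a ball $B$ with $\overline B\subset Z\cap\Omega$, and a continuous $\zeta\ge0$ whose positivity set is $B$. Put $f_k:=f-\zeta/k$. All eigenfunctions for $f$ have the same gradient on $\overline B$, so again $\overline B\subset\Omega_k$ for large $k$.

We claim that $\lambda_k<0$. If not, $\phi_k$ is a subsolution for the cost $f$, and $\phi-\phi_k$ is constant on $B$ by Corollary \ref{Contact}. Since $F(D^2\phi_k)\le f_k<f$ on $B$, Lemma \ref{Doubling} with $\varphi=0$ then gives points of $B$ where $D\phi\notin\Ko$, which is false.

If a trap $Z'$ for $\phi_k$ missed $B$, then $(\phi_k)_{Z'}$ would be a supersolution for the cost $f$ with eigenvalue $\lambda_k<0$. This contradicts Corollary \ref{EigComp}. So for large $k$ every trap for $\phi_k$ contains $B$, and $f_k$ is irreducible.
\end{proof}

The weighted oscillation used in the next proof is a nonlinear version of the one in Hairer and Mattingly's proof of Harris' theorem \cite{HM}.

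\begin{prop}
If $f$ is irreducible, the estimate in Theorem \ref{Thm3} holds.
\end{prop}
\begin{proof}
1. Let $\phi=\lim_{t\to\infty}u(\cdot,t)$, and arrange \eqref{Normalize}. For $a\in[0,1]$ and $s\ge1$, define
$$
m(a,s):=\sup_{\R^n}\{(1-a)u(\cdot,s)-\phi\},\qquad m'(a,s):=\sup_{\R^n}\{(1-a)\phi-u(\cdot,s)\},
$$
$$
J(a,s):=m(a,s)+m'(a,s)+4C_0a,\qquad E(s):=\inf_{a\in[0,1]}J(a,s).
$$
Evaluating at $x=0$ shows $J(a,s)\ge2C_0a$. Since $u-\phi$ is bounded and tends to $0$ locally uniformly, $\limsup_{s\to\infty}J(a,s)\le4C_0a$ for $a>0$. Thus $E(s)\to0$. By \eqref{Lyap} and Proposition \ref{ParComp},
\begin{equation}\label{mIneq}
m(ae^{-t},s+t)\le m(a,s)+C_0a(1-e^{-t}),
\end{equation}
and likewise for $m'$. Consequently,
\begin{equation}\label{JIneq}
J(ae^{-t},s+t)\le J(a,s)-2C_0a(1-e^{-t}),
\end{equation}
and $E$ is nonincreasing.

Sending $t\to\infty$ in \eqref{mIneq} gives $m,m'\ge-C_0a$, so $m,m'\le J$. It follows that $|u(x,s)-\phi(x)|\le CE(s)(1+|x|)$. We are left to show that $E$ decays exponentially.

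2. If it does not, then for each $k\ge2$ there is $s_k\ge k$ with
\begin{equation}\label{NoDecay}
E(s_k+k)>(1-1/k)E_k,\qquad E_k:=E(s_k)>0.
\end{equation}
Choose $a_k$ with $J(a_k,s_k)\le(1+1/k)E_k$. By \eqref{JIneq} and \eqref{NoDecay}, $a_k/E_k\to0$. Write $u_k(x,t):=u(x,s_k+t)$, $m_k:=m(a_k,s_k)$, $m_k':=m'(a_k,s_k)$, and, in the notation \eqref{Lyap},
$$
W_k:=\frac{\phi+m_k-u_k^{a_k}}{E_k},\qquad W_k':=\frac{u_k+m_k'-\phi^{a_k}}{E_k}.
$$
These functions are nonnegative for $t\ge0$, and $W_k+W_k'\to1$ locally uniformly.

3. For each $t>0$, the minimum of $W_k(\cdot,t)$ over $\overline B_R$ tends to $0$. Suppose instead that it is at least $c>0$ along a subsequence. Take $a:=a_ke^{-t}+cE_k/(8C_0)$. Using $W_k\ge c$ on $\overline B_R$ and $u\ge8C_0$ elsewhere, we get
$$
m(a,s_k+t)\le m_k+C_0a_k-cE_k,\qquad m'(a,s_k+t)\le m_k'+C_0a_k.
$$
Hence $E(s_k+t)\le(1-c/2+o(1))E_k$, contrary to \eqref{NoDecay}. The same argument applies to $W_k'$.

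4. Let $B$ be the ball from the definition of irreducibility. By Proposition \ref{Reg}, $Du_k\in\Ko$ on $\overline B\times[0,\infty)$ for large $k$. By Lemma \ref{Doubling}, both $V=\phi-u_k$ and $V=u_k-\phi$ then satisfy $V_t+\Pu(D^2V)\ge0$ in $B\times(0,\infty)$. There $W_k$ differs by $o(1)$ from $(\phi+m_k-u_k)/E_k$, and these functions are locally bounded. The Krylov--Safonov H\"older estimate \cite{Wang} gives a subsequence along which $W_k$ and $W_k'$ converge locally uniformly in $B\times(0,\infty)$.

Let $W,W'$ be the lower relaxed limits along this subsequence on $\R^n\times(0,\infty)$. Both satisfy \eqref{Lin} by Lemma \ref{LinLem}, and both have a zero in $\overline B_R$ at every time by step 3. The traps given by Proposition \ref{ZeroSet} contain $B$. As in step 3 of the proof of Theorem \ref{Thm2}(i), we deduce $W=W'=0$ in $B\times(0,\infty)$. But $W+W'=1$ there.
\end{proof}

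\begin{rem}
Every trap contains a critical point of $\phi$, by Lemma \ref{Basic}(ii). So $f$ is irreducible whenever the critical points of some eigenfunction lie in one component of $\Omega$. This includes the uniformly elliptic case of \cite{Hynd17}, where there is a convex eigenfunction.
\end{rem}

\section{Minmax formulae}\label{MinMaxSec}
We no longer assume $\lambda^*=0$. Corollary \ref{EigComp} gives $\lambda_-\le\lambda^*\le\lambda_+$. For the opposite inequalities we need smooth competitors, and mollification is of no use for general $F$. Instead we carry out Perron's method within the class of smooth functions, in the spirit of \cite{BaSi}. The tool that permits this is the regularized maximum, which is used for a similar purpose in complex analysis \cite{DiFo}.

We call a smooth function a {\it strict} subsolution or supersolution at a point if the left hand side of \eqref{Disc} is negative or positive there, respectively.

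\begin{lem}\label{Glue}
Let $B$ be a ball, and let $\varphi_1,\varphi_2$ be smooth with $\varphi_1>\varphi_2$ on $\partial B$. Suppose each $\varphi_i$ is a strict subsolution at the points of $\overline B$ where $\varphi_i=\max\{\varphi_1,\varphi_2\}$. Then there is a smooth strict subsolution $\varphi\ge\max\{\varphi_1,\varphi_2\}$ on $\overline B$ that equals $\varphi_1$ near $\partial B$. The analogous statement holds for minima of strict supersolutions.
\end{lem}
\begin{proof}
The hypotheses survive the addition of a small positive constant to $\varphi_2$. By Sard's theorem we may then assume $0$ is a regular value of $d:=\varphi_2-\varphi_1$. So for some $\eta_0>0$, both functions are strict subsolutions on the compact set $\overline B\cap\{|d|\le\eta_0\}$, and $|Dd|$ has a positive lower bound there. Let $\rho$ be smooth, with $\rho(s)=s_+$ for $|s|\ge1$ and $\rho''>0$ on $(-1,1)$. For small $\eta\in(0,\eta_0)$, put $\varphi:=\varphi_1+\eta\rho(d/\eta)$. We only need to consider points where $|d|\le\eta$. There $D\varphi=(1-\rho')D\varphi_1+\rho'D\varphi_2\in\Ko$, and
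$$
D^2\varphi=(1-\rho')D^2\varphi_1+\rho'D^2\varphi_2+\frac{\rho''}{\eta}Dd\otimes Dd.
$$

By continuity and ellipticity, there is $\sigma>0$ such that for all small $\eta$, $\varphi$ is a strict subsolution wherever $\rho'\le\sigma$ or $\rho'\ge1-\sigma$. At the other points $\rho''$ has a positive lower bound. Uniform ellipticity then gives $F(D^2\varphi)\to-\infty$ uniformly on these points as $\eta\to0$. For supersolutions we use $\varphi_1-\eta\rho(-d/\eta)$. The first case is again handled by continuity and ellipticity, and in the second $F(D^2\varphi)\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm4}]
1. Fix $\delta\in(0,1)$. Let $\mathcal S_-$ consist of the smooth strict subsolutions on $\R^n$ that are constant outside a compact set. Let $\mathcal S_+$ consist of the smooth strict supersolutions that equal $2c_1\langle x\rangle$ plus a constant outside a compact set. Both families are nonempty. A member remains in its family after a sufficiently small constant is added, so we can always arrange that two given members differ near infinity. Lemma \ref{Glue}, applied on a large ball, then shows that any finitely many members of $\mathcal S_-$ lie below another member. Likewise, finitely many members of $\mathcal S_+$ lie above another member. We claim that
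\begin{equation}\label{Envelope}
\sup\mathcal S_-=u_\delta=\inf\mathcal S_+.
\end{equation}

By Corollary \ref{DiscComp}, $U:=\sup\mathcal S_-\le u_\delta$. The function $U$ is Lipschitz and bounded below. If it is not a supersolution, there are a ball $B$ with center $x_0$ and a smooth strict subsolution $\varphi_2$ on $\overline B$ with $\varphi_2(x_0)>U(x_0)$ and $\varphi_2<U$ on $\partial B$. By compactness, some $\varphi_1\in\mathcal S_-$ exceeds $\varphi_2$ on $\partial B$. Lemma \ref{Glue} now gives a member of $\mathcal S_-$ that exceeds $U$ at $x_0$, which is absurd. So $U$ is a supersolution, and $U\ge u_\delta$. In the same way, the upper semicontinuous function $\inf\mathcal S_+\ge u_\delta$ is a subsolution. This proves \eqref{Envelope}.

2. Let $c:=\min u_\delta-1$. The constant $c$ is a strict subsolution outside the compact set $\{f\le\delta c\}$. By \eqref{Envelope}, some member of $\mathcal S_-$ exceeds $c$ on this set. Applying Lemma \ref{Glue} to these two functions as in step 1, we obtain $\varphi\in\mathcal S_-$ with $\varphi\ge c$ on $\R^n$. Then
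$$
-F(D^2\varphi)+f>\delta\varphi\ge\delta c.
$$
So $\lambda_-\ge\delta c$, and $\delta c\to\lambda^*$ as $\delta\to0$.

3. Now let $c:=\max_{\overline B_1}u_\delta$. The function $c+2c_1\langle x\rangle$ is a strict supersolution for $|x|\ge1$, and it exceeds $u_\delta$ on $\overline B_1$. As in step 2, there is $\psi\in\mathcal S_+$ with $\psi\le c+2c_1\langle x\rangle$ on $\R^n$. The function $\tilde\psi:=(1+\delta)\psi$ is a competitor for $\lambda_+$. Where $D\tilde\psi\in\Ko$, we also have $D\psi\in\Ko$, and therefore
$$
-F(D^2\tilde\psi)+f<(1+\delta)\delta\psi-\delta f\le(1+\delta)\delta c+\delta\sup_{\R^n}\left\{4c_1\langle x\rangle-f\right\}.
$$
The right hand side tends to $\lambda^*$ as $\delta\to0$. Hence $\lambda_+\le\lambda^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} Akian, M.; Gaubert, S. \emph{Spectral theorem for convex monotone homogeneous maps, and ergodic control}. Nonlinear Anal. 52 (2003), 637--679.

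\bibitem{BS00} Barles, G.; Souganidis, P. E. \emph{On the large time behavior of solutions of Hamilton--Jacobi equations}. SIAM J. Math. Anal. 31 (2000), 925--939.

\bibitem{BS01} Barles, G.; Souganidis, P. E. \emph{Space-time periodic solutions and long-time behavior of solutions to quasi-linear parabolic equations}. SIAM J. Math. Anal. 32 (2001), 1311--1323.

\bibitem{BaSi} Bayraktar, E.; S\^irbu, M. \emph{Stochastic Perron's method for Hamilton--Jacobi--Bellman equations}. SIAM J. Control Optim. 51 (2013), 4274--4294.

\bibitem{Bony} Bony, J.-M. \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}. Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem{CRS} Cabr\'e, X.; Ros-Oton, X.; Serra, J. \emph{Sharp isoperimetric inequalities via the ABP method}. J. Eur. Math. Soc. 18 (2016), 2971--2998.

\bibitem{CC} Caffarelli, L. A.; Cabr\'e, X. \emph{Fully nonlinear elliptic equations}. Colloquium Publications, 43. American Mathematical Society, Providence, RI, 1995.

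\bibitem{CGMT} Cagnetti, F.; Gomes, D.; Mitake, H.; Tran, H. V. \emph{A new method for large time behavior of degenerate viscous Hamilton--Jacobi equations with convex Hamiltonians}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 183--200.

\bibitem{CCF} Calvia, A.; Cannerozzi, F.; Ferrari, G. \emph{Optimal policy characterization for a class of multi-dimensional ergodic singular stochastic control problems}. arXiv:2510.11158.

\bibitem{CI} Chasseigne, E.; Ichihara, N. \emph{Qualitative properties of generalized principal eigenvalues for superquadratic viscous Hamilton--Jacobi equations}. NoDEA Nonlinear Differential Equations Appl. 23 (2016).

\bibitem{CQ} Chen, X.; Qian, S. \emph{Regularity of concave singular control value functions}. arXiv:2609.23028.

\bibitem{CIL} Crandall, M.; Ishii, H.; Lions, P.-L. \emph{User's guide to viscosity solutions of second order partial differential equations}. Bull. Amer. Math. Soc. 27 (1992), 1--67.

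\bibitem{DFIZ} Davini, A.; Fathi, A.; Iturriaga, R.; Zavidovique, M. \emph{Convergence of the solutions of the discounted Hamilton--Jacobi equation}. Invent. Math. 206 (2016), 29--55.

\bibitem{DF} Dianetti, J.; Ferrari, G. \emph{Multidimensional singular control and related Skorokhod problem: sufficient conditions for the characterization of optimal controls}. arXiv:2103.08487.

\bibitem{DiFo} Diederich, K.; Forn\ae ss, J. E. \emph{Smoothing $q$-convex functions and vanishing theorems}. Invent. Math. 82 (1985), 291--305.

\bibitem{Fathi} Fathi, A. \emph{Sur la convergence du semi-groupe de Lax--Oleinik}. C. R. Acad. Sci. Paris S\'er. I Math. 327 (1998), 267--270.

\bibitem{FS} Fathi, A.; Siconolfi, A. \emph{PDE aspects of Aubry--Mather theory for quasiconvex Hamiltonians}. Calc. Var. Partial Differential Equations 22 (2005), 185--228.

\bibitem{HM} Hairer, M.; Mattingly, J. C. \emph{Yet another look at Harris' ergodic theorem for Markov chains}. Progr. Probab. 63, 109--117. Birkh\"auser, Basel, 2011.

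\bibitem{Hynd12} Hynd, R. \emph{The eigenvalue problem of singular ergodic control}. Comm. Pure Appl. Math. 65 (2012), 649--682.

\bibitem{Hynd17} Hynd, R. \emph{An eigenvalue problem for a fully nonlinear elliptic equation with gradient constraint}. Calc. Var. Partial Differential Equations 56 (2017), no. 2, Art. 34.

\bibitem{IMT} Ishii, H.; Mitake, H.; Tran, H. V. \emph{The vanishing discount problem and viscosity Mather measures. Part 1: the problem on a torus}. J. Math. Pures Appl. 108 (2017), 125--149.

\bibitem{Kruk} Kruk, {\L}. \emph{Optimal policies for $n$-dimensional singular stochastic control problems. II. The radially symmetric case. Ergodic control}. SIAM J. Control Optim. 39 (2000), 635--659.

\bibitem{MRT} Menaldi, J.-L.; Robin, M.; Taksar, M. \emph{Singular ergodic control for multidimensional Gaussian processes}. Math. Control Signals Systems 5 (1992), 93--114.

\bibitem{MT} Mitake, H.; Tran, H. V. \emph{On uniqueness sets of additive eigenvalue problems and applications}. Proc. Amer. Math. Soc. 146 (2018), 4813--4822.

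\bibitem{PST} Possama\"i, D.; Soner, H. M.; Touzi, N. \emph{Homogenization and asymptotics for small transaction costs: the multidimensional case}. Comm. Partial Differential Equations 40 (2015), 2005--2046.

\bibitem{Soner} Soner, H. M. \emph{Optimal control with state-space constraint. I}. SIAM J. Control Optim. 24 (1986), 552--561.

\bibitem{Wang} Wang, L. \emph{On the regularity theory of fully nonlinear parabolic equations. I, II}. Comm. Pure Appl. Math. 45 (1992), 27--76 and 141--178.

\end{thebibliography}
\end{document}
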